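# Sharp uniqueness and non-uniqueness for inverse coefficient problems with initial or final data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine a bounded matrix potential in $\sigma U_t=U_{xx}-P(x)U$ from Cauchy data at one endpoint and the state at one time. Imanuvilov and Yamamoto proved uniqueness for zero Neumann data and an invertible state, and later allowed simple zeros in the scalar case. We allow zeros of any finite order, and replace the zero Neumann condition by Gevrey-2 regularity of one boundary trace. No condition on the traces is needed for heat systems with final data, or for Schrödinger systems with real potentials of bounded variation. The Gevrey order 2 is optimal: in a ball of any dimension, two different smooth potentials can have heat solutions with the same positive initial value and the same Cauchy data on the whole boundary for all time.

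## 1. Introduction

Let $\sigma\in\mathbb C\setminus\{0\}$, $t_0\in[0,T]$ and $P,Q\in L^\infty(0,\ell;\mathbb C^{N\times N})$. We collect $N$ vector solutions as the columns of a matrix and consider
$$\sigma U_t=U_{xx}-PU,\qquad \sigma V_t=V_{xx}-QV\qquad\text{in }(0,T)\times(0,\ell),\tag{1.1}$$
$$U(\cdot,0)=V(\cdot,0),\qquad U_x(\cdot,0)=V_x(\cdot,0),\qquad U(t_0,\cdot)=V(t_0,\cdot)=:a.\tag{1.2}$$
Nothing is prescribed at $x=\ell$. The question is whether $P=Q$.

Solutions belong to the class $\mathcal W\supset C^{1,2}$ defined by $U,U_t,U_x,U_{xx}\in L^\infty$. In this class $U$ and $U_x$ are continuous on the closed rectangle, and $a\in W^{2,\infty}$. Equalities between potentials hold almost everywhere.

### Known results

For parabolic equations with $0<t_0<T$ and nonvanishing $a$, uniqueness with arbitrary Cauchy data goes back to Bukhgeim and Klibanov [5]. The endpoint cases $t_0=0,T$ are described in [1] as a difficult open problem, even in one dimension. Imanuvilov and Yamamoto obtained the following results for them, with $P,Q\in C^1$.

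* In [1, Theorem 1], $P=Q$ if $U_x(\cdot,0)=0$ and $\det a\ne0$ on $[0,\ell]$. By [1, Theorem 6], the Neumann condition may be replaced by the assumption that $P=Q$ near $0$.
* In [2], for $N=1$ and under either of these two assumptions, $a\in C^3$ may have finitely many simple zeros.

In higher dimensions there are results for homogeneous Neumann conditions on the whole boundary [3, 4] and for the Cauchy problem in $\mathbb R^d$ [6]. Klibanov's preprint [7] states uniqueness and stability for scalar parabolic equations with final data and lateral Cauchy data. For the Schrödinger equation, Baudouin and Puel [8] assume a Dirichlet condition on the whole boundary and that $a$ or $ia$ is real.

### New results

A function $g$ on a compact interval is *Gevrey of order $\kappa$* if $|g^{(j)}|\le C^{j+1}(j!)^\kappa$ for all $j$.

A *profile of order $\nu$* is $p(y)=1$ if $\nu=0$, $p(y)=y$ if $\nu=1$, and either $|y|^\nu$ or $\operatorname{sgn}(y)|y|^\nu$ if $\nu\ge2$.

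**Definition.** The function $a$ has *finite type* at $x_0$ if there are an invertible constant matrix $G$, a basis $e_1,\dots,e_N$ of $\mathbb C^N$ and profiles $p_j$ of orders $\nu_j$ such that the columns $a_j$ of $aG$ satisfy
$$a_j(x_0+y)=p_j(y)e_j+o(|y|^{\nu_j}),\qquad a_j'(x_0+y)=p_j'(y)e_j+o(|y|^{\nu_j-1})\tag{1.3}$$
as $y\to0$. At $x_0=0$ the limit is one-sided.

This holds if $\det a(x_0)\neq0$. It holds at a simple zero of $\det a$, by letting one column of $G$ span $\ker a(x_0)$. For $N=1$ it holds at every zero of order $n$ of a $C^n$ function.

**Theorem 1.** *Let $U,V\in\mathcal W$ satisfy (1.1)–(1.2), and let $a$ have finite type at every point of $(0,\ell)$. Then $P=Q$ on $(0,\ell)$ in each of the following cases.*

* **(a)** *$P=Q$ near $0$.*
* **(b)** *$a$ has finite type at $0$, and $U_x(\cdot,0)=0$ or $U(\cdot,0)=0$.*
* **(c)** *$\det a(0)\ne0$, and $g$ is Gevrey of order $2$ on a nondegenerate closed interval containing $t_0$. Here $g$ is either $U(\cdot,0)$ or $U_x(\cdot,0)-\Gamma U(\cdot,0)$ for some constant matrix $\Gamma$.*
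* **(d)** *$\det a(0)\ne0$, $t_0>0$ and $|\arg\sigma|<\pi/6$.*
* **(e)** *$\det a(0)\neq0$, $\sigma\in i\mathbb R$, and near $0$ the matrix $Q-P$ has bounded variation and is real or Hermitian.*

Cases (a) and (b) contain Theorems 6 and 1 of [1]. Cases (a) and (c) contain the result of [2]. The known variable leading coefficient allowed there is removed by the Liouville transformation, which turns a Neumann condition into a Robin condition.

Cases (d) and (e) allow arbitrary Cauchy data. In view of [7], we claim no novelty for (d) in the special case of smooth scalar heat solutions with zero-free $a$.

For scalar parabolic equations and $t_0>0$, no assumption on interior zeros is needed.

**Corollary 2.** *Let $N=1$, $\operatorname{Re}\sigma>0$ and $0<t_0\le T$, and let $U,V\in\mathcal W$ satisfy (1.1)–(1.2). Then $P=Q$ in each of the following cases.*

1. *$a\not\equiv0$, and one of the traces $g$ in (c) is Gevrey of order $2$ on some interval $[t_0-\delta,t_0]$. This includes $U_x(\cdot,0)=0$.*
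2. *$a(0)\ne0$ and $|\arg\sigma|<\pi/6$.*

For the heat equation with an insulated endpoint and final data, the condition $a\not\equiv0$ is therefore necessary and sufficient. Indeed, if $a\equiv0$ and $P\in C^1$, the transformation operator of [1, Lemma 2] gives a solution with the same data for every $Q\in C^1$.

At the initial time, some condition on the boundary data is necessary.

**Theorem 3.** *Let $d\ge1$ and $\kappa>2$, and let $B$ be the unit ball of $\mathbb R^d$. There are real potentials $P\neq Q$ in $C^\infty(\overline B)$ and real functions $u,v\in C^\infty([0,\infty)\times\overline B)$ such that*
$$u_t=\Delta u-Pu,\qquad v_t=\Delta v-Qv,\qquad u(0,\cdot)=v(0,\cdot)>0\ \text{ on }\overline B,$$
$$u=v\quad\text{and}\quad\partial_nu=\partial_nv\qquad\text{on }[0,\infty)\times\partial B.$$
*Both boundary traces depend only on $t$ and are Gevrey of order $\kappa$ on every $[0,T]$. For $d=1$ one can take $Q=0$, with Neumann data vanishing to infinite order at $t=0$.*

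Thus the Bukhgeim–Klibanov uniqueness theorem does not extend to $t_0=0$ in any dimension. We know of no earlier counterexample. Theorem 3 also shows that the order $2$ in (c) is optimal and that $t_0>0$ is necessary in (d).

The finite type hypothesis cannot be dropped either.

**Proposition 4.** *There are $P\ne Q$ in $C^1$ and $U,V\in C^{1,2}$ satisfying (1.1)–(1.2), with $P=Q$ near $0$, in each of the following situations.*

1. *$N=1$, $\sigma=1$, $t_0=0$, $U_x(\cdot,0)=0$, and $a\in C^\infty$ has exactly one zero, which is of infinite order.*
2. *$N=3$, $\sigma$ and $t_0$ are arbitrary, $a$ is polynomial, and $\det a$ has exactly one zero, which is double.*

The proof of Theorem 1 derives local uniqueness from the decay of a Laplace transform. This idea comes from the local Borg–Marchenko theorem of Simon and Gesztesy–Simon [9].

## 2. The basic estimate

In Sections 2–4 we restrict to one side of $t_0$ and substitute $t\mapsto t-t_0$ or $t\mapsto t_0-t$, so that $t_0=0$. The second substitution replaces $\sigma$ by $-\sigma$. We may also multiply $U$ and $V$ on the right by an invertible constant matrix.

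We use the Hilbert–Schmidt norm and write
$$q=Q-P,\qquad k=s+i\xi,\qquad M(s)=\int_0^\ell|q(x)|e^{-sx}dx,\qquad \mathcal Lf(k)=\int_0^\ell e^{-kx}f(x)\,dx.$$
Throughout, $s\ge s_0$ with $s_0$ large, and constants are independent of $k$. Extend $P,Q$ by zero to $\mathbb R$, and extend $a$ to a compactly supported element of $W^{2,\infty}(\mathbb R)$.

**The Jost solution.** Let $\psi''=\psi(Q+k^2)$, with $\psi=e^{-kx}I$ for $x\ge\ell$. The Volterra equation
$$e^{kx}\psi(x,k)=I+\int_x^\ell\frac{1-e^{-2k(y-x)}}{2k}\,e^{ky}\psi(y,k)Q(y)\,dy$$
gives $|e^{kx}\psi-I|\le C/|k|$ on $[0,\ell]$. We also use the classical representation
$$\psi(x,k)=e^{-kx}I+\int_x^\infty L(x,y)e^{-ky}dy\qquad(0\le x\le\ell),\tag{2.1}$$
where $L$ is bounded and vanishes for $x+y>2\ell$. See [10, §3.1] and [11, Ch. I]. Its construction by successive approximations uses neither reality nor symmetry of $Q$.

**A wave solution.** Let $z(\tau,x)$, for $\tau\geq0$ and $x\in\mathbb R$, solve
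$$z(\tau,x)=\frac{a(x+\tau)+a(x-\tau)}2-\frac12\int_{x-\tau}^{x+\tau}\int_0^{\tau-|x-y|}P(y)z(\rho,y)\,d\rho\,dy.\tag{2.2}$$
Iteration and differentiation give, for each column separately,
$$|z(\tau,x)|\le e^{C\tau}\sup_{|y-x|\le\tau}|a(y)|,\tag{2.3}$$
$$z_\tau(\tau,x)=\frac{a'(x+\tau)-a'(x-\tau)}2-\frac12\int_{x-\tau}^{x+\tau}P(y)z(\tau-|x-y|,y)\,dy.\tag{2.4}$$

Put $b(x,k)=k\int_0^\infty e^{-k\tau}z(\tau,x)\,d\tau$. Transforming (2.2) gives
$$b=\frac1{2k}\int_{\mathbb R}e^{-k|x-y|}(k^2a-Pb)\,dy=a+\frac1{2k}\int_{\mathbb R}e^{-k|x-y|}(a''-Pb)\,dy.$$
Hence $-b''+(P+k^2)b=k^2a$ and $\|b-a\|_\infty\le C/|k|$.

Define
$$H(k)=\int_0^\ell\psi(x,k)\,q(x)\,b(x,k)\,dx.$$
This function is holomorphic and bounded for $s\ge s_0$, and
$$|H(k)-\mathcal L(qa)(k)|\le CM(s)/|k|.\tag{2.5}$$
The equality of the data gives a bound involving $M(2s)$ instead of $M(s)$.

**Lemma 5.** *Let $\lambda=k^2/\sigma$ and $\mu=\operatorname{Re}\lambda$. If $s\ge s_0$ and $T\mu\ge(\ell+1)|k|$, then*
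$$|H(k)|\le C\Big(\frac{M(2s)}{|k|}+\frac{|k|}{\mu}e^{-\ell s}\Big).$$

*Proof.* Note that $c|k|\le\mu\le C|k|^2$. Let $\check U=\lambda\int_0^Te^{-\lambda t}U\,dt$, and define $\check V$ in the same way. Integration by parts in $t$ gives $|\check U-a|+|\check V-a|\le C/\mu$ and
$$-\check U''+(P+k^2)\check U=k^2a+E,\qquad-\check V''+(Q+k^2)\check V=k^2a+E.$$
Here $E$ denotes various functions satisfying $|E|\le C|k|^2e^{-\mu T}\le C|k|^{-1}e^{-\ell s}$.

The difference $Y=\check V-\check U$ satisfies
$$Y''-(Q+k^2)Y=q\check U+E,\qquad Y(0)=Y'(0)=0.$$
We have $|Y|\le C/\mu$, so the equation gives $|Y''|\le C|k|^2/\mu$. Interpolation gives $|Y'|\le C|k|/\mu$. Multiply on the left by $\psi$ and integrate by parts. The only boundary term is $e^{-k\ell}(Y'(\ell)+kY(\ell))$, and so
$$\Big|\int_0^\ell\psi q\check U\,dx\Big|\le C\frac{|k|}\mu e^{-\ell s}.\tag{2.6}$$

Next, $Z=\check U-b$ satisfies $|Z|\le C/|k|$ and $-Z''+k^2Z=E-PZ$. Thus
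$$Z(x)=Z(0)\frac{\sinh k(\ell-x)}{\sinh k\ell}+Z(\ell)\frac{\sinh kx}{\sinh k\ell}+\int_0^\ell\mathcal G(x,y)(E-PZ)(y)\,dy,$$
where the Dirichlet Green function obeys $|\mathcal G(x,y)|\le C|k|^{-1}e^{-s|x-y|}$.

The weight $w(x)=e^{-sx}+e^{-s(\ell-x)}$ satisfies $e^{-s|x-y|}w(y)\le w(x)$. Therefore
$$\sup\frac{|Z|}{w}\le \frac C{|k|}\Big(1+\sup\frac{|Z|}{w}\Big),$$
so $|Z|\le Cw/|k|$ if $s_0$ is large. It follows that
$$\Big|\int_0^\ell\psi qZ\,dx\Big|\le\frac C{|k|}\big(M(2s)+e^{-\ell s}\big).$$
Together with (2.6), this proves the lemma. ∎

## 3. Propagation through zeros

**Lemma 6.** *Let $0<x_0<\ell$. If $q=0$ on $(0,x_0)$ and $a$ has finite type at $x_0$, then $q=0$ near $x_0$.*

*Proof.* **Step 1: an integral equation.** By (2.1) and the definition of $b$, we have $H(k)/k=\int_0^\infty e^{-kr}h(r)\,dr$, where
$$h(r)=\int_0^rq(x)z(r-x,x)\,dx+\int_0^r\!\!\int_x^rL(x,y)q(x)z(r-y,x)\,dy\,dx.\tag{3.1}$$
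This function is locally Lipschitz and exponentially bounded.

Choose a ray in $\operatorname{Re}k>0$ on which $\operatorname{Re}(k^2/\sigma)>0$. On this ray, Lemma 5 gives $H(k)=O(e^{-x_1s})$ with $x_1=\min(2x_0,\ell)>x_0$. So the entire function
$$k\mapsto\int_0^{x_1}e^{k(x_1-r)}h(r)\,dr$$
is bounded on the ray. It has exponential type and is bounded for $\operatorname{Re}k\le0$. The two remaining sectors have opening less than $\pi$, so it is bounded everywhere by the Phragmén–Lindelöf principle. It tends to zero as $k\to-\infty$, so it vanishes identically. Thus $h=0$ on $[0,x_1]$.

Differentiating (3.1), we obtain for almost every $r<x_1$
$$\begin{aligned}0={}&q(r)a(r)+\int_0^rq(x)z_\tau(r-x,x)\,dx+\int_0^rL(x,r)q(x)a(x)\,dx\\&+\int_0^r\!\!\int_x^rL(x,y)q(x)z_\tau(r-y,x)\,dy\,dx.\end{aligned}\tag{3.2}$$

**Step 2: estimating a primitive of $q$.** Move the origin to $x_0$. This preserves the form of (3.1) and (3.2), because $q=0$ to the left of $x_0$. We may assume $G=I$ in (1.3).

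Fix one column. Denote it again by $a$, and the corresponding column of $z$ by $z$. Let $p,\nu,e$ be its profile, order and leading vector. For small $\delta>0$ put
$$m=\|q\|_{L^\infty(0,\delta)},\qquad F(r)=\int_0^rq(x)e\,dx,\qquad\Phi=\sup_{0<r\le\delta}\frac{|F(r)|}r<\infty.$$
Below, $o(1)$ tends to zero as $\delta\to0$, uniformly for $0\le x\le r\le\delta$.

If $0\le\tau\le r-x$, then $[x-\tau,x+\tau]\subset[-r,r]$. So (1.3) and (2.2)–(2.4) give $|z(\tau,x)|+r|z_\tau(\tau,x)|\le Cr^\nu$ and
$$z(r-x,x)=\tfrac12\big(p(r)+p(2x-r)\big)e+o(1)r^\nu,$$
$$z_\tau(r-x,x)=\tfrac12\big(p'(r)-p'(2x-r)\big)e+o(1)r^{\nu-1}.$$
For $\nu=0$ we have used the boundedness of $a'$. The terms containing $L$ are $O(mr^{\nu+2})$ in (3.1) and $O(mr^{\nu+1})$ in (3.2).

After an integration by parts, the equation $h(r)=0$ becomes
$$r^\nu F(r)=\int_0^rF(x)p'(2x-r)\,dx+o(1)\,mr^{\nu+1}.$$
The function $|p'(2x-r)|$ is symmetric about $x=r/2$. Hence, for every order $\nu$,
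$$\int_0^rx\,|p'(2x-r)|\,dx=\frac r4\int_{-r}^r|p'(y)|\,dy\le\frac{r^{\nu+1}}2.$$
It follows that $\Phi\le\Phi/2+o(1)m$, that is, $\Phi=o(1)m$.

**Step 3: estimating $q$.** The function $p'$ is locally Lipschitz, and $|p''|\le Cr^{\nu-2}$ on $[-r,r]$. An integration by parts in (3.2) gives
$$r^\nu q(r)e=-\int_0^rF(x)p''(2x-r)\,dx+o(1)\,mr^\nu.$$
Thus $|q(r)e|\le C\Phi+o(1)m=o(1)m$ almost everywhere on $(0,\delta)$. This holds for every vector of the basis $e_1,\dots,e_N$. So $m=o(1)m$, and $m=0$ for small $\delta$. ∎

Apply Lemma 6 at $x_0=\sup\{x:q=0\text{ on }(0,x)\}$. We obtain:

**(★)** *If $\varepsilon>0$, $q=0$ on $(0,\varepsilon)$, and $a$ has finite type at every point of $[\varepsilon,\ell)$, then $q=0$ on $(0,\ell)$.*

This proves Theorem 1(a).

## 4. Starting at the boundary

### Cases (b) and (c)

We extend the solution across $x=0$. The construction combines the classical Gelfand–Levitan double commutation formula with Holmgren's series for the lateral Cauchy problem (compare [12]).

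**Lemma 7.** *Suppose one of the traces $g$ in (c) is Gevrey of order $2$ on $[0,T]$. For some $\delta>0$, $P$ extends to a bounded potential on $(-\delta,\ell)$ and $U$ extends to a solution of class $\mathcal W$ there. If $U(\cdot,0)=0$ or $U_x(\cdot,0)=0$, one may take the odd or even extension of $U$, respectively.*

*Proof.* First let $g=0$. In the Dirichlet case, extend $P$ evenly and $U$ oddly.

In the Robin case, let $y_0''=Py_0$ and $y_1''=y_1P$, both with Cauchy data $(I,\Gamma)$ at $0$. Then $y_1y_0'=y_1'y_0$. For small $x\ge0$ set
$$\eta=2y_0\Big(I+2\Gamma\int_0^xy_1y_0\,dy\Big)^{-1}\Gamma,\qquad\Xi=\int_0^xy_1(y)U(t,y)\,dy,$$
$$\widetilde P=P-2(\eta y_1)',\qquad\widetilde U=U-\eta\,\Xi.$$
Differentiation gives $\eta''=\widetilde P\eta$. Since $g=0$, we also have $\sigma\Xi_t=y_1U_x-y_1'U$. Consequently
$$\widetilde U_{xx}-\sigma\widetilde U_t=PU-2(\eta y_1)'U-\widetilde P\eta\,\Xi=\widetilde P\widetilde U.$$
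At $x=0$ we have $\widetilde U=U$ and $\widetilde U_x=U_x-2\Gamma U=-U_x$. So $P(-x):=\widetilde P(x)$ and $U(t,-x):=\widetilde U(t,x)$ are the required extensions. For $\Gamma=0$ this is even reflection. In all cases, the extension of $P$ does not depend on $U$.

Now let $g$ be general, and extend $P$ as above. Let $J\phi$ be the solution of $y''-Py=\phi$ with zero Cauchy data at $0$. The kernel of $J$ is $O(|x-y|)$, so
$$|J^j\phi(x)|\le\frac{C^j|x|^{2j}}{(2j)!}\sup|\phi|.\tag{4.1}$$
Let $y_2''=Py_2$, with Cauchy data $(I,0)$ in the Dirichlet case and $(0,I)$ in the Robin case. By (4.1), the series
$$S(t,x)=\sum_{j\ge0}\sigma^j(J^jy_2)(x)\,g^{(j)}(t)$$
converges in $\mathcal W$ for $|x|\le\delta$, if $\delta$ is small. It solves the equation and has trace $g$. Extend $U-S$ by the first part of the proof, and add $S$. ∎

In cases (b) and (c), shorten the time interval if necessary and apply Lemma 7. Put $Q=P$ and $V=U$ for $x<0$. By (1.2), $V$ is then a solution of class $\mathcal W$ on the enlarged interval.

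The extended $a$ has finite type at $0$. In (c) this holds because $a(0)$ is invertible. In (b) it follows by reflection, since the Neumann condition excludes order $1$ and the Dirichlet condition excludes order $0$. Now (★), applied on $(-\delta,\ell)$, gives $P=Q$.

### Case (d)

By (★), it suffices to show that $q=0$ near $0$. Shrink $\ell$ so that $a$ is invertible on $[0,\ell]$. Suppose that $q$ does not vanish identically on $(0,\ell/2)$. Then $e^{-\ell s}\le CM(2s)$.

We use the time interval before $t_0$. After time reversal, $|\arg(-\sigma)|<\pi/6$. If $\pi/3\le|\arg k|<\pi/2$, then $|\arg(-k^2)|\le\pi/3$, and so $\operatorname{Re}(k^2/\sigma)\ge c|k|^2$. For a large $s_1>s_0$, Lemma 5 gives
$$|kH(k)|\le CM(2s)\qquad\text{if }s\ge s_1,\ |\arg k|\ge\pi/3.\tag{4.2}$$

For a bound in the other direction, use $\int_{\mathbb R}|k|^{-2}d\xi=\pi/s$. The Cauchy–Schwarz inequality, Plancherel's theorem and (2.5) yield
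$$M(s)\le C\|qa\,e^{-sx}\|_{L^2(0,\ell)}\le Cs^{-1/2}\Big(\sup_{\operatorname{Re}k=s}|kH(k)|+M(s)\Big).$$
After increasing $s_1$, we get
$$s^{1/2}M(s)\le C\sup_{\operatorname{Re}k=s}|kH(k)|\qquad(s\ge s_1).\tag{4.3}$$

Put $m_n=\sup_{s\ge s_1}s^{n/2}M(s)$. Then $m_0<\infty$. Assume $m_n<\infty$, and consider $k^{1+n/2}H(k)$ on
$$\Omega=\{k:\operatorname{Re}k>s_1,\ |\arg k|<\pi/3\}.$$
It is holomorphic and grows at most polynomially. On the two boundary rays $|k|=2s$, so (4.2) bounds it by $C(2s)^{n/2}M(2s)\le Cm_n$. On the vertical boundary segment it is bounded by $C(2s_1)^{n/2}$. The Phragmén–Lindelöf principle gives
$$s^{n/2}|kH(k)|\le C\big(m_n+(2s_1)^{n/2}\big)$$
in $\Omega$. By (4.2), this also holds in the rest of the half-plane $s\ge s_1$. Now (4.3) gives
$$m_{n+1}\le C\big(m_n+(2s_1)^{n/2}\big),$$
with $C$ independent of $n$.

By induction, $m_n\le C_1^{n+1}$ for some $C_1$. Thus $M(s)\le C_1(C_1/\sqrt s)^n$ for all $n$. For large $s$ this forces $M(s)=0$, a contradiction.

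### Case (e)

Again it suffices to show that $q=0$ near $0$. After conjugating the equations if necessary, $\sigma=i\sigma_1$ with $\sigma_1>0$. Normalize $a(0)=I$ and put $\xi_0=2\sigma_1/T$. Shrink $\ell$ so that $\ell\le1$, the hypotheses on $q$ hold on $[0,\ell]$, $\xi_0\ell<\pi$, and
$$\sqrt{\pi-\xi_0\ell}-\sqrt{2\pi}\,\sup_{[0,\ell]}|a-I|\ge1.$$

Let $n(s)=\|qe^{-sx}\|_{L^2(0,\ell)}$. Since $q$ is real or Hermitian, $|\mathcal Lq(s+i\xi)|$ is even in $\xi$. It is also at most $\sqrt\ell\,n(s)$. By Plancherel's theorem,
$$\int_{\xi_0}^\infty|\mathcal Lq(s+i\xi)|^2d\xi\ge(\pi-\xi_0\ell)\,n(s)^2.$$
Applying Plancherel's theorem also to $q(a-I)$, we obtain
$$n(s)\le\|\mathcal L(qa)(s+i\,\cdot)\|_{L^2(\xi_0,\infty)}.\tag{4.4}$$

For $s,\xi\ge\xi_0$ we have $T\mu=2Ts\xi/\sigma_1\ge2(s+\xi)\ge(\ell+1)|k|$. So for large $s$, Lemma 5 and (2.5) give
$$|\mathcal L(qa)(k)|\le C\big(n(s)/|k|+e^{-\ell s}\big).$$
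We also have $|\mathcal L(qa)(k)|\le C/|k|$, because $qa$ has bounded variation. In (4.4), use the first bound for $\xi\le e^{\ell s}$ and the second for $\xi>e^{\ell s}$. This gives
$$n(s)\le Cs^{-1/2}n(s)+Ce^{-\ell s/2}.$$
Hence $n(s)=O(e^{-\ell s/2})$, and $q=0$ on $(0,\ell/2)$. Theorem 1 is proved. ∎

## 5. Proof of Corollary 2

Finite vanishing order for parabolic equations is a known phenomenon [13]. We prove the form we need, for complex bounded potentials.

**Lemma 8.** *Let $N=1$, $\operatorname{Re}\sigma>0$ and $t_0>0$, and let $u\in\mathcal W$ solve $\sigma u_t=u_{xx}-Pu$. Then $a=u(t_0,\cdot)$ either vanishes identically or has finite type at every interior point.*

*Proof.* Fix an interior point $x_0$. Put $D_r=(t_0-r,t_0)\times(x_0-r,x_0+r)$ for $r\le r_0$, where $r_0$ is small.

Let $r<R\le r_0$, and let $\chi$ be a standard cutoff equal to $1$ on $D_r$ and vanishing near the bottom and sides of $D_R$. Multiply the equation by $\chi^2\bar u/\sigma$ and by $\chi^2\bar u_t$, integrate, and take real parts. This gives the interior energy estimates
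$$\|u_x\|_{L^2(D_r)}\le\frac C{R-r}\|u\|_{L^2(D_R)},\qquad\|u_t\|_{L^2(D_r)}\le\frac C{R-r}\big(\|u_x\|_{L^2(D_R)}+\|u\|_{L^2(D_R)}\big).$$
Hence $\|u_t\|_{L^2(D_r)}\le C(R-r)^{-2}\|u\|_{L^2(D_R)}$.

Since $P$ does not depend on $t$, one-sided mollification in time justifies these calculations and their application to time derivatives. Iterating $j$ times with steps $r_0/(2j)$ gives
$$\|\partial_t^ju\|_{L^2(D_{r_0/2})}\le C^{j+1}(2j)!.$$
The equation gives bounds of the same form for $\partial_x^2\partial_t^ju$. By Sobolev embedding, the functions $A_j=\sigma^j\partial_t^ju(t_0-,\cdot)$ belong to $H^2$ near $x_0$ and satisfy
$$A_0=a,\qquad A_j''-PA_j=A_{j+1},\qquad\sup|A_j|\le C^{j+1}(2j)!.$$

Let $J$ be as in (4.1), now based at $x_0$, and put $y=x-x_0$. If $A_0,\dots,A_{j-1}$ have zero Cauchy data at $x_0$, then $a=J^jA_j$. If this holds for all $j$, then (4.1) shows that $a=0$ near $x_0$.

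Otherwise, let $A_j$ be the first function with nonzero Cauchy data. It satisfies (1.3) with profile $1$ or $y$. If $\phi=cy^n+o(|y|^n)$ with $c\neq0$, then $(J\phi)''=cy^n+o(|y|^n)$, so $J\phi$ satisfies (1.3) with profile $y^{n+2}$. Thus $a=J^jA_j$ has finite type at $x_0$.

A point of finite type has a punctured neighbourhood without zeros. So the set of interior points near which $a$ vanishes identically is both open and closed. The lemma follows by connectedness. ∎

Part 2 of Corollary 2 follows from Lemma 8 and Theorem 1(d). For part 1, use Lemma 7 on the time interval $[t_0-\delta,t_0]$, and put $Q=P$, $V=U$ for $x<0$. Then apply Lemma 8 and Theorem 1(a) on the enlarged spatial interval. ∎

## 6. The counterexample: proof of Theorem 3

We perturb a stationary solution by a rapidly oscillating function $h$ that is flat at the boundary. The resulting change in flux is linear in $h$, and the oscillation makes its Laplace transform extremely small. The difference of the two Dirichlet-to-Neumann maps contains the non-oscillating part of $h^2$ and is much larger. Their quotient therefore defines a smooth boundary input that cancels the change in flux.

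The notation in this section is independent of the preceding proofs.

### 6.1. The potentials

Choose an integer $m\ge2$ with $2+2/m\le\kappa$, and put $\theta=m/(m+1)>1/2$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/3,\infty)$. Define
$$h(x)=\chi(x)\,x^{-3/4}e^{-1/x}\cos(x^{-m}),\qquad\gamma=\frac{h'}{1+h}.$$
Then $h$ is smooth on $[0,\infty)$, vanishes to infinite order at $0$, and satisfies $|h|<1/2$. Moreover,
$$|h(x)|+|\gamma(x)|\le Ce^{-0.95/x}.\tag{6.1}$$

Let $r$ be the radial variable in $B$, and put $x=1-r$. Choose a smooth positive radial function $\beta$ equal to $r^{-(d-1)/2}$ for $r\ge1/2$. For $d=1$ take $\beta=1$. Set
$$\alpha=\beta\,(1+h(x)),\qquad P=\frac{\Delta\alpha}\alpha,\qquad Q=\frac{\Delta\beta}\beta.$$
These functions are smooth on $\overline B$. For $r\ge1/2$ we have $P-Q=h''/(1+h)\not\equiv0$. On $\partial B$ we have $\alpha=\beta=1$ and $\partial_n\alpha=\partial_n\beta=-(d-1)/2$. The common initial value will be $\alpha>0$.

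Let $\operatorname{Re}\lambda$ be large, and put $k=\sqrt\lambda$ and $s=\operatorname{Re}k$. Then $|\arg k|<\pi/4$ and $s\ge|k|/\sqrt2$. All estimates below are uniform as $|k|\to\infty$ in this region.

Let $\Psi_P$ solve $(\Delta-P-\lambda)\Psi_P=0$ with $\Psi_P=1$ on $\partial B$, and put $\Lambda_P(\lambda)=\partial_n\Psi_P$. Define $\Psi_Q$ and $\Lambda_Q$ in the same way. These solutions are radial, holomorphic in $\lambda$, and real for real $\lambda$. Write $\Psi_P=\alpha\phi$ and $\Psi_Q=\beta\varphi$, and set
$$D(\lambda)=\Lambda_P(\lambda)-\Lambda_Q(\lambda),\qquad A(\lambda)=\int_0^{1/2}h(x)\varphi(x)\,dx.$$

### 6.2. Asymptotics

**Lemma 9.** *For some $c>0$,*
$$A(\lambda)=O(e^{-c|k|^\theta}),\qquad D(\lambda)=-\sqrt{\pi/2}\;k^2e^{-4\sqrt k}\,(1+o(1)).$$

*Proof.* **Step 1: oscillatory integrals.** For $j=1,2$ we claim that
$$\int_0^\infty\big(\chi(x)x^{-3/4}e^{-1/x}\big)^je^{\pm ijx^{-m}}e^{-kx}\,dx=O(e^{-c|k|^\theta}).\tag{6.2}$$
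The part with $x\ge1/4$ is $O(e^{-s/4})$. Deform $[0,1/4]$ into a segment on the ray $\arg x=\mp\pi/(4m)$, followed by an arc of $|x|=1/4$.

In the enclosed sector, $x^{-3/4}e^{-1/x}$ and $e^{\pm ijx^{-m}}$ are bounded, and $\operatorname{Re}(kx)\ge|k||x|\cos(3\pi/8)$. So the arc contributes $O(e^{-c|k|})$. On the segment, the integrand is at most
$$C\exp\big(-c(|x|^{-m}+|k||x|)\big)\le Ce^{-c|k|^\theta}.$$
This proves (6.2).

Now use $2\cos^2y=1+\cos2y$ and the classical formula
$$\int_0^\infty x^{-3/2}e^{-2/x-2kx}dx=\sqrt{\pi/2}\,e^{-4\sqrt k}.$$
Inserting $\chi^2$ changes this integral by $O(e^{-s/2})$. Hence
$$\int_0^\infty he^{-kx}dx=O(e^{-c|k|^\theta}),\qquad\int_0^\infty h^2e^{-2kx}dx=\sqrt{\pi/8}\,e^{-4\sqrt k}+O(e^{-c|k|^\theta}).\tag{6.3}$$

**Step 2: reflection coefficients.** The function $\phi$ solves $\operatorname{div}(\alpha^2\nabla\phi)=k^2\alpha^2\phi$. Green's formula on the ball $B_r$ gives
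$$\operatorname{Re}\int_{\partial B_r}\alpha^2\,\overline{k\phi}\,\partial_r\phi=s\int_{B_r}\alpha^2\big(|\nabla\phi|^2+|k|^2|\phi|^2\big)>0.$$
The inequality is strict by uniqueness for the radial ordinary differential equation. With $'=d/dx=-d/dr$, it follows that
$$R(x)=\frac{k\phi+\phi'}{k\phi-\phi'}$$
is well defined and satisfies $|R|<1$ for $0\le x\le1/2$.

On this interval $r^{d-1}\alpha^2=(1+h)^2$, so $\phi''+2\gamma\phi'=k^2\phi$. This gives $R'=2kR+\gamma(1-R^2)$, that is,
$$R(x)=e^{-2k(1/2-x)}R(1/2)-\int_x^{1/2}e^{-2k(y-x)}\gamma(y)\big(1-R(y)^2\big)\,dy.\tag{6.4}$$
Also,
$$\Lambda_P=-\frac{d-1}2+k\,\frac{1-R(0)}{1+R(0)}.\tag{6.5}$$

The same formulas hold for $\varphi$ and $\Lambda_Q$, with $\gamma=0$. If $R_0$ is the corresponding reflection coefficient at $x=0$, then
$$|R_0|\le e^{-s},\qquad\varphi(x)=\frac{e^{-kx}+R_0e^{kx}}{1+R_0}\quad(0\le x\le1/2).$$
Together with (6.3), this proves the bound on $A$.

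**Step 3: cubic terms.** By (6.1), (6.4) and $|R|<1$,
$$|R(x)|\le C\max_{x\le y\le1/2}\exp\big(-2s(y-x)-0.95/y\big).$$
For $0<x\le y$ we have $2sx+4s(y-x)\ge2sy$ and $1/x\ge1/y$. Therefore
$$e^{-2sx}\big(|\gamma(x)||R(x)|^2+|h(x)|^3\big)\le C\sup_{y>0}e^{-2sy-2.85/y}=Ce^{-2\sqrt{5.7s}}\le Ce^{-4.01\sqrt{|k|}}.\tag{6.6}$$
The last inequality uses $s\ge|k|/\sqrt2$ and $5.7/\sqrt2>4.03>2.005^2$.

Put $x=0$ in (6.4). Integrate the term $\gamma=(\log(1+h))'$ by parts, and use $\log(1+h)=h-h^2/2+O(|h|^3)$. By (6.6),
$$R(0)=-2k\int_0^\infty he^{-2kx}dx+k\int_0^\infty h^2e^{-2kx}dx+O\big(|k|e^{-4.01\sqrt{|k|}}\big).$$
Since $\theta>1/2$ and $|e^{-4\sqrt k}|\ge e^{-4\sqrt{|k|}}$, (6.3) gives
$$R(0)=\sqrt{\pi/8}\;k\,e^{-4\sqrt k}(1+o(1)).$$
Finally, (6.5) and its analogue for $Q$ give
$$D=\frac{2k\,(R_0-R(0))}{(1+R(0))(1+R_0)},$$
which proves the lemma. ∎

### 6.3. The boundary input and the solutions

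By Lemma 9, $D$ has no zeros in some half-plane $\operatorname{Re}\lambda>\lambda_0$. In this half-plane $F=-A/D$ is holomorphic and real on the real axis. Since $\theta>1/2$, it satisfies
$$|F(\lambda)|\le C\exp(-c|\lambda|^{\theta/2}).$$
Fix $\lambda_1>\lambda_0$ and define
$$f(t)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\lambda_1}e^{\lambda t}F(\lambda)\,d\lambda.$$
The function $f$ is real and smooth on $\mathbb R$. Moving the contour to the right shows that $f=0$ for $t\le0$. Its Laplace transform is $F$, and differentiation under the integral gives
$$|f^{(j)}(t)|\le e^{\lambda_1t}C^{j+1}(j!)^{2/\theta},\qquad 2/\theta=2+2/m\le\kappa.\tag{6.7}$$

Let $u$ and $v$ solve the heat equations with potentials $P$ and $Q$, initial value $\alpha$, and Dirichlet value $1+f(t)$. The functions $\alpha$ and $\beta$ are stationary solutions for $P$ and $Q$, respectively. Thus:

* $u-\alpha$ solves the $P$-equation with initial value $0$ and boundary value $f$;
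* $v-\beta$ solves the $Q$-equation with initial value $\beta h$ and boundary value $f$.

Since $f$ is flat at $t=0$ and $\beta h$ is flat on $\partial B$, the compatibility conditions of all orders hold. By standard parabolic regularity [14, §7.1], $u$ and $v$ are smooth on $[0,\infty)\times\overline B$. They are radial by uniqueness. By (6.7) and energy estimates, each of their derivatives grows at most exponentially in $t$. So we may take Laplace transforms for large real $\lambda$.

The transform of $u-\alpha$ is $F\Psi_P$, whose normal derivative is $\Lambda_PF$.

The transform $w$ of $v-\beta$ satisfies $(\Delta-Q-\lambda)w=-\beta h$, with $w=F$ on $\partial B$. Apply Green's formula to $w$ and $\Psi_Q=\beta\varphi$. Since $r^{d-1}\beta^2=1$ on the support of $h$, we obtain $\partial_nw=\Lambda_QF-A$.

As $\partial_n\alpha=\partial_n\beta$, the Laplace transform of $\partial_nu-\partial_nv$ equals
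$$\Lambda_PF-(\Lambda_QF-A)=DF+A=0.$$
Hence $\partial_nu=\partial_nv$ for all $t\ge0$.

Finally, $\partial_nu+(d-1)/2$ has Laplace transform $\Lambda_PF$, and $\Lambda_P=O(|k|)$. Like $f$, it is therefore flat at $t=0$ and satisfies a bound of the form (6.7). This proves Theorem 3. ∎

## 7. Proof of Proposition 4

In both examples we place the zero at $x=0$, inside the spatial interval. The observation point is the left endpoint. Write $x_+=\max(x,0)$.

**Part 1.** Take $P=0$ and $Q=x_+^2$. We use the classical transformation kernel $K(x,y)$ [10, §1.2]. In the variables $\xi=(x+y)/2$ and $\eta=(x-y)/2$, it solves
$$K=\frac{\xi^3}6+\int_0^\xi\!\!\int_0^\eta(\xi'+\eta')^2K\,d\eta'\,d\xi'.$$
Iteration shows that $K$ is entire and that $K-\xi^3/6$ is divisible by $\xi^4$. In the original variables,
$$K_{xx}-K_{yy}=x^2K,\qquad K(x,x)=x^3/6,\qquad K(x,-x)=0.$$

Let $u$ be a smooth solution of $u_t=u_{xx}$ on the line. Put $v=u$ for $x\le0$, and
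$$v(t,x)=u(t,x)+\int_{-x}^xK(x,y)u(t,y)\,dy\qquad\text{for }x>0.$$
Then $v\in C^{1,2}$, and integration by parts gives $v_t=v_{xx}-Qv$. It remains to choose $a=u(0,\cdot)$ so that
$$\int_{-x}^xK(x,y)a(y)\,dy=0\qquad(0\le x\le\delta).\tag{7.1}$$

Set $a(y)=e^{-1/y}$ for $0<y\le\delta$, and put $\Phi(x)=\int_0^xK(x,y)e^{-1/y}dy$. We have $K(x,-y)=(x-y)^3/48+O((x-y)^4)$. So, by four differentiations, (7.1) is equivalent to
$$\tfrac18a(-x)+\int_0^x\partial_x^4K(x,-y)\,a(-y)\,dy=-\Phi^{(4)}(x).$$
This is a Volterra equation of the second kind with a smooth kernel. Its right side is smooth and flat at $0$, and $\Phi^{(4)}(x)\sim\frac16x^{-3}e^{-1/x}$. Its solution is therefore smooth and flat at $0$. By Gronwall's inequality, the integral term is $o(\Phi^{(4)}(x))$, so
$$a(-x)\sim-\tfrac43x^{-3}e^{-1/x}.$$

For small $\delta$, the only zero of $a$ in $[-\delta,\delta]$ is thus $0$. Extend $a$ to a function in $C_c^\infty(\mathbb R)$ that is negative on $[-2\delta,0)$ and even about $-2\delta$. Let $u$ be its heat evolution on the line. Then $u_x(t,-2\delta)=0$, and $u,v$ give the required example on $[-2\delta,\delta]$.

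**Part 2.** On $[-1,1]$, put $\tau=(t-t_0)/\sigma$, $P=0$, and
$$U=\begin{pmatrix}1&x&0\\x&\frac67(x^2+2\tau)&0\\0&0&1\end{pmatrix},\qquad Q=\begin{pmatrix}0&0&0\\0&0&0\\-x_+^3&x_+^2&0\end{pmatrix}.$$
Let $V$ agree with $U$, except that $V_{32}=\tau x_+^4/7$. Direct substitution gives $U_\tau=U_{xx}$ and $V_\tau=V_{xx}-QV$. The two solutions agree for $x\le0$ and for $t=t_0$, and $\det a=-x^2/7$. ∎
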